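# Bounding Degrees at Constant Cost Under Node Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many graph algorithms are node differentially private only if the input is promised to have small degrees. We show how to remove this promise in linear time, at constant cost, and under pure differential privacy. Any algorithm that is $\varepsilon$-private on graphs of degree below $2D$ becomes $2(e^\varepsilon-1)$-private on all graphs, and its output on graphs of degree at most $D$ is unchanged.

Our method deletes each node with a probability determined by its load in a greedy $b$-matching. This gives a randomized projection with constant smoothness, and the constant is exactly optimal among deletion rules that spare low-degree nodes. A variant reduces node privacy to edge privacy with a loss of about $2.72D$. For hypergraphs of fixed rank we obtain polylogarithmic loss under approximate privacy.

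## 1 Introduction

A record often concerns two people. A message has a sender and a recipient, and a payment has a payer and a payee. Such a dataset is a graph whose nodes are people and whose edges are records. For example, we may wish to train a model on a collection of messages while protecting everyone who wrote or received one.

Node differential privacy (DP) [DMNS06, HLMJ09] requires that deleting one person, with all of their edges, barely changes the distribution of the output. This is comparatively easy if every degree is at most $D$. For instance, any $\varepsilon$-DP algorithm for single records is then $D\varepsilon$-DP for people. But privacy must hold on every input, so the degree bound has to be enforced.

The obvious ways to enforce it fail. Suppose we delete every node of degree above $D$. A $D$-regular graph is left intact, but after we add one node adjacent to all others, everything is deleted.

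Our problem is the following. Call a graph *$D$-bounded* if its maximum degree is at most $D$, and let $G-v$ be $G$ with node $v$ deleted. We seek an efficient map $\Pi$ with three properties:

1. $\Pi(G)$ is always $O(D)$-bounded.
2. $\Pi(G)=G$ whenever $G$ is $D$-bounded.
3. $\Pi(G)$ and $\Pi(G-v)$ differ in $O(1)$ nodes.

Blocki, Blum, Datta, and Sheffet [BBDS13] introduced such *smooth projections*. They showed that none is efficiently computable, unless P = NP, if the output must itself be $D$-bounded. They left open whether a larger target class helps. The general reductions we know of take exponential time, lose more than a constant factor, or give up pure DP (see Section 2).

### 1.1 Our Contributions

We construct a randomized projection that has the third property in expectation. We show that this is enough for privacy, including pure DP.

Fix a capacity $B>D$. Scan the edges in a fixed order, and accept an edge if both endpoints have fewer than $B$ accepted edges. Call the number $d_u$ of accepted edges at $u$ its *load*. The set of accepted edges is unstable: on a path with $B=1$, deleting the first node flips every edge. The loads, however, are known to be stable [DLL16].

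We therefore discard the accepted edges and use the loads only to choose nodes. Node $u$ is kept with probability
$$p_u=\min\left\{1,\frac{B-d_u}{B-D}\right\},\tag{1}$$
and we output the subgraph *of the original graph* induced by the kept nodes. An edge between two nodes of load below $B$ must have been accepted. Thus the loads bound the degrees of the output.

> **Algorithm 1: Smooth Projection**
>
> **procedure** $\mathrm{Loads}(G=(V,E);\,B>0)$
> 1. Set $d_u\gets0$ for all $u\in V$.
> 2. For each edge in order, with endpoints $u,w$, let $y=\min\{1,B-d_u,B-d_w\}$ and add $y$ to both $d_u$ and $d_w$.
> 3. Return $d$.
>
> **procedure** $\mathrm{Project}(G;\,D,B)$
> 1. Let $d\gets\mathrm{Loads}(G;B)$.
> 2. Put each $u\in V$ in $T$ independently with probability $p_u$, given by (1).
> 3. Return the induced subgraph $G[T]$.

Write $p(G)$ for the vector of probabilities. When we compare vectors for different graphs, absent nodes and edges have value zero.

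**Theorem 1.1 (Guarantees of the Projection).** *Let $B>D\ge1$ be integers, let $s=B/(B-D)$, and let $\Pi(G)=\mathrm{Project}(G;D,B)$. The following hold for all graphs $G$.*

- **Degree bound:** *$\Pi(G)$ is always $(B-1)$-bounded.*
- **Accuracy:** *No node of degree at most $D$ is deleted, so $\Pi(G)=G$ if $G$ is $D$-bounded. If deleting some $k$ nodes makes $G$ $D$-bounded, then $\Pi$ deletes at most $(s+1)k$ nodes in expectation.*
- **Smoothness:** *$\|p(G)-p(G-v)\|_1\le s$ for every node $v$. Hence $\Pi(G)$ and $\Pi(G-v)$ can be coupled to differ in at most $s$ nodes in expectation.*
- **Privacy:** *If $A$ is $(\varepsilon,\delta)$-node-DP on $(B-1)$-bounded graphs, then $A\circ\Pi$ is $(\varepsilon',se^{\varepsilon'}\delta)$-node-DP on all graphs, where $\varepsilon'=s(e^\varepsilon-1)$.*
- **Running time:** *$\Pi$ takes $O(|V|+|E|)$ time, given the edges in order.*

For $B=2D$ and $\varepsilon\le1$ we get $\varepsilon'\le2\varepsilon+2\varepsilon^2$. The general extension theorem of [BCSZ18] attains $2\varepsilon$, without enlarging the degree bound, but it searches over all inputs satisfying the promise. We use one scan to compute the loads and one call to $A$.

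**Optimality.** A *$(D,B)$-deletion rule* is a possibly randomized map whose output is always a $(B-1)$-bounded induced subgraph containing every node of degree at most $D$. Its *smoothness* is $\sup_{G,v}\|p(G)-p(G-v)\|_1$, where $p(G)$ lists the probabilities with which the nodes are kept.

**Theorem 1.2 (Lower Bounds).** *Let $B>D\ge1$ be integers.*

- **Randomized rules:** *Every $(D,B)$-deletion rule has smoothness at least $B/(B-D)$.*
- **Deterministic rules:** *Every deterministic $(D,B)$-deletion rule has smoothness at least $D+1$.*

Both bounds are exact. The second is attained by $\mathrm{Project}(\cdot\,;D,D+1)$, which uses no randomness. So a larger degree bound does not help a deterministic deletion rule at all. We do not settle the question for deterministic maps outside this class.

**From edge privacy to node privacy.** If $A$ protects single edges, it is better to assign weights to the edges.

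> **Algorithm 2: Stable Edge Weights**
>
> **procedure** $\mathrm{Weights}(G;\,D)$
> 1. Let $d\gets\mathrm{Loads}(G;eD)$, where $e=2.718\ldots$
> 2. Let $h(z)=\min\{1,\ln(eD/z)\}$, with $h(0)=1$.
> 3. For each edge $i$ with endpoints $u,w$, set $x_i\gets\min\{h(d_u),h(d_w)\}$.
> 4. Return $x\in[0,1]^E$.

**Theorem 1.3 (Guarantees of the Edge Weights).** *Let $D\ge1$ be an integer. The deterministic linear-time map $x(G)=\mathrm{Weights}(G;D)$ has the following properties.*

- **Degree bound:** *The edges at any node have total weight at most $D$.*
- **Accuracy:** *An edge has weight $1$ if both endpoints have degree at most $D$. If deleting some $k$ nodes makes $G$ $D$-bounded, the edges avoiding those nodes lose total weight at most $eDk$.*
- **Stability:** *$\|x(G)-x(G-v)\|_1\le eD$ for all $G$ and $v$.*
- **Privacy:** *Keep each edge $i$ independently with probability $x_i$, and run an $(\varepsilon,\delta)$-edge-DP algorithm on the kept edges. The result is $(\varepsilon',eD\,e^{\varepsilon'}\delta)$-node-DP, where $\varepsilon'=eD(e^\varepsilon-1)$.*
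- **Near-optimality:** *Any $[0,1]$-weighting that obeys the degree bound and is identically $1$ on $D$-bounded graphs has stability at least $2D^2/(D+1)$.*

The weights do not depend on the query, so one projection serves every step and every coordinate of gradient descent. Bobocea and Smith [BS26] recently left open a stability proof for a method of this kind.

**Records with more than two owners.** The stability of the loads relies on each edge having two endpoints. For hypergraphs we use a different algorithm and prove a weaker result. It needs $\delta>0$, and its loss is polylogarithmic for fixed rank and $\varepsilon$.

**Theorem 1.4 (Hypergraphs).** *Let $D\ge1$ and $r,m\ge2$ be integers, let $\varepsilon\in(0,1]$, and let $\delta\in(0,\frac12)$. Consider datasets of at most $m$ records, each owned by between $1$ and $r$ nodes. There is a randomized map $\Pi$ that deletes records and has the following properties, where*
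$$L=O\!\left(\frac{2^r\log m\,\log(2^rm/\delta)\log(1/\delta)}{\varepsilon^2}\right)\qquad\text{and}\qquad D'=2D\,L^{2^{r-1}-1}.$$

- **Degree bound:** *The output is always $D'$-bounded.*
- **Accuracy:** *A record is never deleted if all of its owners have degree at most $D$.*
- **Privacy:** *If $A$ is $(\varepsilon,\delta)$-node-DP on $D'$-bounded inputs, then $A\circ\Pi$ is $(2\varepsilon,4\delta)$-node-DP.*
- **Running time:** *$\Pi$ takes $O(r2^rm\log m)$ expected time.*

Theorems 1.1–1.3 are proved in Appendix A, and Theorem 1.4 is proved in Appendix B.

## 2 Related Work

Early node-private algorithms [BBDS13, KNRS13, CZ13] extend a statistic from bounded-degree graphs to all graphs, often by solving a flow problem or a linear program. Raskhodnikova and Smith [RS16] extended the degree list in this way. They also showed that some vector-valued statistics cannot be extended without increasing their sensitivity. Each efficient extension in this line is designed for a particular kind of statistic.

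Several reductions apply more generally. Those of [BBDS13, KNRS13] combine an unstable projection with smooth sensitivity, which inflates the noise by a factor of order at least $1/\varepsilon$. The extension theorem of Borgs, Chayes, Smith, and Zadik [BCSZ18] loses a factor of two for any promise, but is not efficient. The N2E framework [N2E25] reduces node DP to edge DP by clipping at a privately estimated degree bound.

Jain, Smith, and Wagaman [JSW24] privately test whether a simple projection is stable near the input. This requires $\delta>0$, adds roughly $\log(1/\delta)/\varepsilon$ to the degree bound, and gives no answer when the test fails. Their additive loss can be smaller than ours when $D$ is large. Their method also supports continual release, which ours does not.

The closest recent work is that of Aden-Ali, Sealfon, Smith, Steinke, and Ullman [ASSSU26] on node-stable projections, and that of Bobocea and Smith [BS26] on node-private gradient descent. The latter project at every step and in every coordinate, and they note that their stability proof does not extend readily to hypergraphs. Only excerpts of these two preprints were available to us, so we do not compare bounds with them. Ganesh et al. [GMMSW25] study records with many owners under a weaker definition, which does not protect the ownership structure.

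Our proofs use several known ideas. Day, Li, and Lyu [DLL16] proved that the degrees of the greedy subgraph are stable and used this to release degree distributions. Knop and Steinke [KS23] proved the analogous fact for the items covered by a greedy bipartite matching. Lemma A.1(c) is this argument with real capacities. Deleting saturated nodes is the classical maximal-matching algorithm for vertex cover. Lemma A.2 is the usual calculation behind amplification by subsampling (see [BBG18]). The new step is to turn the loads into deletion probabilities on the original graph, which makes the entire output stable.

## 3 Technical Background on Differential Privacy

Graphs are finite and loopless. Parallel edges are allowed, and nodes and edges may carry data. Edges come from a universe with a fixed total order, such as the lexicographic order, so deleting a node does not reorder the other edges. Running times count arithmetic operations and random draws.

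Write $X\approx_{\varepsilon,\delta}Y$ if, for every event $S$, we have $\Pr[X\in S]\le e^\varepsilon\Pr[Y\in S]+\delta$, and likewise with $X$ and $Y$ exchanged.

**Definition 3.1 (Node and Edge DP).** An algorithm $A$ is *$(\varepsilon,\delta)$-node-DP on a class of graphs* if $A(G)\approx_{\varepsilon,\delta}A(G-v)$ for every $G$ in the class and every node $v$. An algorithm on finite edge sets is *$(\varepsilon,\delta)$-edge-DP* if $A(E)\approx_{\varepsilon,\delta}A(E\setminus\{i\})$ for every $E$ and $i$. The case $\delta=0$ is *pure* DP, or $\varepsilon$-DP.

If an algorithm expects a fixed public node set, deleting a node should be read as isolating it. We need two standard tools.

**Lemma 3.2 (Adaptive Gaussian Mechanism [BS16]).** *Suppose two processes each output $R$ vectors. Each vector is a function of the earlier outputs plus fresh $N(0,\sigma^2I)$ noise. Suppose that, for every history, the two means are within Euclidean distance $\Delta$. Let $\mu=\Delta\sqrt R/\sigma$. Then, for every $\delta\in(0,1)$, the output sequences are related by $\approx_{\varepsilon,\delta}$ with $\varepsilon=\mu^2/2+\mu\sqrt{2\ln(1/\delta)}$.*

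**Lemma 3.3 (Sparse Vector [DR14, Theorem 3.23]).** *Let $q_0,q_1,\dots$ satisfy $|q_j(G)-q_j(G-v)|\le\Delta$ for all $G,v$, and fix $\tau\in\mathbb R$. Draw $\rho\sim\mathrm{Lap}(2\Delta/\varepsilon)$ and $\nu_j\sim\mathrm{Lap}(4\Delta/\varepsilon)$ independently. Reporting the first $j$ with $q_j(G)+\nu_j\le\tau+\rho$ is $\varepsilon$-node-DP.*

## 4 Applications

### 4.1 Vector-Valued Statistics

With slack in the degree bound, every statistic extends with a loss that does not depend on the dimension or the norm.

**Corollary 4.1.** *Let $f$ map $(B-1)$-bounded graphs to a normed space, with $\|f(G)-f(G-v)\|\le\Delta$. Then $F(G)=\mathbb E\,f(\mathrm{Project}(G;D,B))$ equals $f(G)$ on $D$-bounded graphs, and $\|F(G)-F(G-v)\|\le\Delta B/(B-D)$ on all graphs.*

For example, let $f$ be a histogram of the triangles of a simple graph, classified by their data. Then $F$ counts a triangle $\{u,v,w\}$ with weight $p_up_vp_w$. With $B=2D$, its $\ell_1$ sensitivity is at most $2\binom{2D-1}{2}\le4D^2$ for any number of bins.

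### 4.2 Gradient Descent

Let $g_i(\theta)$ be the gradient of record $i$, clipped to Euclidean norm $C$. Compute $x=\mathrm{Weights}(G;D)$ once, and at each step release
$$\sum_{i\in E}x_i\,g_i(\theta)+N(0,\sigma^2I).$$
By Theorem 1.3, deleting a node moves this sum by at most $eDC$, for every $\theta$. Under a promise of $D$-boundedness, the unweighted sum has sensitivity $DC$. So multiplying the noise by $e$ gives the same guarantee from Lemma 3.2 with no promise. On $D$-bounded inputs the weights introduce no bias.

### 4.3 Choosing the Degree Bound

The parameter $D$ can be selected privately, even if a few nodes have very large degree.

**Corollary 4.2.** *Let $k\ge0$, $\varepsilon>0$, and $\beta\in(0,1)$. Let $D_*\ge1$ be the least integer such that deleting at most $k$ nodes makes $G$ $D_*$-bounded, and let $J=\lceil\log_2D_*\rceil$. There is an $\varepsilon$-node-DP algorithm that, without knowing $D_*$, outputs a value $\hat D$ with the following guarantee. With probability at least $1-\beta$, we have $\hat D<2D_*$, and the expected number of nodes deleted by $\mathrm{Project}(G;\hat D,2\hat D)$ is at most*
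$$3k+\frac{36}{\varepsilon}\ln\frac{3(J+1)}{\beta}.$$
*In that event the algorithm scans the edges at most $J+1$ times.*

## A Proofs

Call a node *unsaturated* if its final load is less than $B$.

**Lemma A.1 (Properties of the Loads).** *Let $B>0$ be real, let $d=\mathrm{Loads}(G;B)$, and let $d'=\mathrm{Loads}(G-v;B)$.*

*(a) Every node $u$ has $0\le d_u\le\min\{B,\deg(u)\}$.*

*(b) An unsaturated node $u$ has at most $d_u$ edges to unsaturated nodes.*

*(c) $\sum_{u\ne v}|d_u-d'_u|\le d_v$.*

*Proof.* Part (a) holds because each increment lies in $[0,1]$ and never takes a load above $B$.

For (b), if an edge has increment $y<1$, then one of its endpoints has load $B$ after that step. So every edge between unsaturated nodes has increment $1$.

For (c), perform both scans side by side, with the scan of $G-v$ skipping the edges at $v$. Track $\Phi=\sum_{u\ne v}|d_u-d'_u|$ for the current loads. Initially $\Phi=0$. An edge at $v$ raises $\Phi$ by at most its increment, and these increments sum to the final value of $d_v$. It remains to show that no other edge raises $\Phi$.

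Let such an edge have increments $y$ and $y'$ in the two scans. If $y=y'$, then $\Phi$ is unchanged. Suppose $y>y'$; the other case is symmetric. Then $y'<1$, so some endpoint $u$ has $y'=B-d'_u$ just before the step. Since $y\le B-d_u$, we get
$$d'_u-d_u\ge y-y'.$$
The step therefore lowers the term of $u$ by exactly $y-y'$. It raises the term of the other endpoint by at most $y-y'$. ∎

**Lemma A.2 (Sampling with Nearby Probabilities).** *Let $U$ be finite, and let $\mathcal F$ be a family of subsets of $U$ that is closed under taking subsets. For $p\in[0,1]^U$, let $T_p$ contain each $u$ independently with probability $p_u$. Suppose the supports of $p$ and $p'$ belong to $\mathcal F$ and $\|p-p'\|_1\le s$.*

*(a) If $A(T)\approx_{\varepsilon,\delta}A(T\setminus\{u\})$ for all $T\in\mathcal F$ and all $u$, then $A(T_p)\approx_{\varepsilon',\delta'}A(T_{p'})$, where $\varepsilon'=s(e^\varepsilon-1)$ and $\delta'=se^{\varepsilon'}\delta$.*

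*(b) If $\|f(T)-f(T\setminus\{u\})\|\le\Delta$ for all $T\in\mathcal F$ and all $u$, then $\|\mathbb Ef(T_p)-\mathbb Ef(T_{p'})\|\le s\Delta$.*

*Proof.* Move from $p$ down to the coordinatewise minimum of $p$ and $p'$, and then up to $p'$, changing one coordinate at a time. Every intermediate vector is dominated by $p$ or by $p'$, so its support is in $\mathcal F$. The step sizes $\gamma_1,\gamma_2,\ldots>0$ sum to at most $s$.

Consider a step of size $\gamma$ in coordinate $u$. Let $P_0$ and $P_1$ be the output distributions of $A$ when $u$ is forced out of and into the sample, respectively. All sets that can arise lie in the support of the larger of the two vectors, so $P_0\approx_{\varepsilon,\delta}P_1$.

The output distributions $Q$ and $Q'$ before and after the step are mixtures of $P_0$ and $P_1$, with weights differing by $\gamma$. For every event $S$,
$$
\begin{aligned}
Q(S)-Q'(S)&\le\gamma\,|P_1(S)-P_0(S)|\\
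&\le\gamma\big((e^\varepsilon-1)\min\{P_0(S),P_1(S)\}+\delta\big)\\
&\le\gamma(e^\varepsilon-1)\,Q'(S)+\gamma\delta.
\end{aligned}
$$
Chaining the steps and using $\prod_k(1+\gamma_k(e^\varepsilon-1))\le e^{\varepsilon'}$ gives
$$\Pr[A(T_p)\in S]\le e^{\varepsilon'}\big(\Pr[A(T_{p'})\in S]+s\delta\big).$$
The reverse inequality is symmetric, which proves (a).

For (b), the same conditioning shows that a step of size $\gamma$ moves the expectation by at most $\gamma\Delta$. ∎

*Proof of Theorem 1.1.*

**Degree bound:** Only unsaturated nodes are kept. By Lemma A.1(b), a kept node $u$ has degree at most $d_u<B$ in the output.

**Smoothness:** The right side of (1) is $\frac1{B-D}$-Lipschitz in $d_u$. By Lemma A.1(c),
$$\|p(G)-p(G-v)\|_1\le p_v(G)+\sum_{u\ne v}\frac{|d_u-d'_u|}{B-D}\le\frac{B-d_v}{B-D}+\frac{d_v}{B-D}=s.$$
To obtain the coupling, use the same uniform random number for each node in both runs.

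**Accuracy:** If $\deg(u)\le D$, then $d_u\le D$ and $p_u=1$. Now suppose $G-X$ is $D$-bounded and $|X|=k$. Then $p(G-X)$ equals $1$ on $V\setminus X$. Applying smoothness $k$ times gives $\sum_{u\notin X}(1-p_u(G))\le sk$. The nodes of $X$ account for at most $k$ more deletions.

**Privacy:** Let $\mathcal F$ consist of the sets $T\subseteq V$ for which $G[T]$ is $(B-1)$-bounded. If $v\notin T$, then $(G-v)[T]=G[T]$. So, by the degree bound, the supports of both $p(G)$ and $p(G-v)$ belong to $\mathcal F$. Apply Lemma A.2(a) to $T\mapsto A(G[T])$.

**Running time:** One scan computes the loads, and a second outputs the edges between kept nodes. ∎

*Proof of Theorem 1.2.* Both arguments use bipartite graphs, whose sides we call *centers* and *outer nodes*. Every outer node has degree $D$, so it is always kept. Consequently a center of degree $B$ is always deleted.

**Randomized rules:** Take $D$ centers and $j$ outer nodes, each outer node adjacent to all centers. When $j=D$, all nodes are kept. When $j=B$, exactly the outer nodes are kept. The two probability vectors are at $\ell_1$ distance $D+(B-D)=B$. The two graphs are $B-D$ node deletions apart, so some deletion moves the vector by at least $B/(B-D)$.

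**Deterministic rules:** Distances are now integers, so suppose the smoothness is at most $D$. A newly added outer node is itself one change. Its addition therefore causes at most $D-1$ centers to be deleted.

Start with $D^B$ isolated centers. We claim that after round $t$ there are at least $D^{B-t}$ kept centers of degree $t$. This holds for $t=0$.

Given $D^{B-t}$ such centers with $t<B$, split them into groups of size $D$. Add one outer node adjacent to each group. These $D^{B-t-1}$ additions cause at most $(D-1)D^{B-t-1}$ of the centers to be deleted. At least $D^{B-t-1}$ are still kept, and they now have degree $t+1$.

After round $B$, some center of degree $B$ is kept, which is a contradiction. ∎

*Proof of Theorem 1.3.* Let $B=eD$. The function $h$ is nonincreasing on $[0,B]$ and vanishes only at $B$. For $0<z\le z'\le B$, the inequality $\ln a\le a-1$ gives
$$z\,h(z)\le z\big(1+\ln(D/z)\big)\le D,\tag{2}$$
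$$z\big(1+h(z)\big)\le z\big(1+\ln(B/z)\big)\le B,\tag{3}$$
$$z\big(h(z)-h(z')\big)\le z\ln(z'/z)\le z'-z.\tag{4}$$
In each line, the inequality between the two ends also holds for $z=0$.

**Degree bound:** An edge of positive weight has two unsaturated endpoints. By Lemma A.1(b), a node $u$ has at most $d_u$ such edges. Their total weight is at most $d_uh(d_u)$, which is at most $D$ by (2).

**Stability:** Let $d'$ and $x'$ be the loads and weights for $G-v$. Consider an edge $i$ of $G-v$ with $x_i>x'_i$. Charge the difference to an endpoint $u$ with $x'_i=h(d'_u)$. Then
$$0<x_i-x'_i\le h(d_u)-h(d'_u),$$
so $d_u<d'_u$. Every edge charged to $u$ has $x_i>0$, so there are at most $d_u$ of them. By (4), their total charge is at most $d'_u-d_u$.

Symmetrically, edges with $x'_i>x_i$ are charged to nodes with $d'_u<d_u$. Such a node receives at most $d_u-d'_u$.

By Lemma A.1(c), the edges of $G-v$ therefore contribute at most $d_v$. The edges at $v$ contribute at most $d_vh(d_v)$. By (3), the total is at most $B=eD$.

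**Accuracy:** If $\deg(u)\le D$, then $h(d_u)=1$. The second claim follows by applying stability $k$ times.

**Privacy:** Apply Lemma A.2(a) with $U=E$, with $\mathcal F$ the family of all edge sets, and with $s=eD$.

**Near-optimality:** Take $G=K_{D,D+1}$. Summing the degree bound over the smaller side shows that the total weight $W$ is at most $D^2$. Let $v$ be on the larger side, with incident weight $W_v$. Since $G-v$ is $D$-bounded,
$$\|x(G)-x(G-v)\|_1=W_v+D^2-(W-W_v).$$
The average of this over the $D+1$ choices of $v$ is $D^2-W\frac{D-1}{D+1}\ge\frac{2D^2}{D+1}$. ∎

*Proof of Corollary 4.1.* Agreement on $D$-bounded graphs follows from the accuracy part of Theorem 1.1. For the sensitivity, repeat the privacy argument of that theorem with Lemma A.2(b) in place of Lemma A.2(a). ∎

*Proof of Corollary 4.2.* Let $q_j(G)=|V|-\|p(G)\|_1$, computed with $D=2^j$ and $B=2^{j+1}$. This is the expected number of deleted nodes. By Theorem 1.1 with $s=2$, it has sensitivity at most $3$, and $q_J(G)\le3k$.

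Set $a=\frac1\varepsilon\ln\frac3\beta$ and $b=\frac1\varepsilon\ln\frac{3(J+1)}\beta$. Apply Lemma 3.3 with $\Delta=3$ and $\tau=3k+18a$, and output $\hat D=2^j$ for the reported index $j$.

Except with probability $\beta/3+\beta/6+\beta/6<\beta$, we have $|\rho|\le6a$, $\nu_J\le12a$, and $\nu_j\ge-12b$ for all $j\le J$. In that case $q_J+\nu_J\le\tau+\rho$, so the reported index satisfies $j\le J$ and $\hat D<2D_*$. Moreover,
$$q_j\le\tau+\rho-\nu_j\le3k+36b.\qquad∎$$

## B Records with More Than Two Owners

Here $G-v$ is obtained by deleting $v$ and every record that it owns. For a nonempty set $T$ of nodes, let $c(T)$ count the remaining records whose owners include all of $T$.

We delete records by flagging sets $T$ whose noisy count is large. Flagging sets rather than single nodes resembles sunflower kernelization for hitting set. The guarantee we prove is a form of joint DP [KPRU14]. As far as we can tell, noisy thresholds are also used in the graph projections of [ASSSU26].

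Let $H=\lceil\log_2m\rceil$, and define
$$\sigma^{-2}=8\ln\frac{2^{r+4}m(H+1)}{\delta},\qquad L=\frac{2^{r+6}(H+1)\ln(2/\delta)}{\sigma^2\varepsilon^2},\qquad t_{\ell,j}=2^\ell D\,L^{2^{r-1}-2^{j-1}}$$
for $0\le\ell\le H$ and $1\le j\le r$. The exponents are chosen so that
$$t_{\ell,1}\,t_{\ell,j+1}=t_{\ell,j}^2/L\qquad(1\le j<r).\tag{5}$$

> **Algorithm 3: Hypergraph Projection**
>
> For $\ell=H,H-1,\dots,0$:
> 1. For each nonempty set $T$ contained in the owner set of some input record, let $z_T=c(T)/t_{\ell,|T|}$ and $Y_{\ell,T}=z_T+N(0,\sigma^2)$.
> 2. Flag $T$ if $z_T>2$, or if $z_T>1$ and $Y_{\ell,T}>3/2$.
> 3. Delete every record whose owner set contains a flagged set.
>
> Return the remaining records.

*Proof of Theorem 1.4.*

**Degree bound:** After level $\ell$, every set has $c(T)\le2t_{\ell,|T|}$. In particular, the final degrees are at most $2t_{0,1}=D'$. Since $m\le2^H$, it also follows that
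$$c(T)\le4t_{\ell,|T|}\quad\text{at the start of every level }\ell.\tag{6}$$

**Accuracy:** Suppose all owners of a record have degree at most $D$. Each nonempty subset $T$ of them has $z_T\le1$ at every level, so it is never flagged.

**Privacy:** We first show that
$$\Pi(G)-v\;\approx_{\varepsilon,\delta}\;\Pi(G-v).\tag{7}$$
Let $\mathcal T$ consist of the sets examined on input $G$ that do not contain $v$. We may assume that the run on $G-v$ examines exactly these sets, because a set with count zero is never flagged.

Modify both runs so that $T\in\mathcal T$ is flagged exactly when $Y_{\ell,T}>3/2$. Sets containing $v$ keep the original rule, so (6) still holds for them. The two rules agree whenever the noise has magnitude below $1/2$. Hence the modification changes each run with probability at most
$$2^rm(H+1)\cdot2e^{-1/(8\sigma^2)}=\delta/8.$$

Now fix the noise for all sets containing $v$. Regard $Y=(Y_{\ell,T})_{\ell,\,T\in\mathcal T}$ as the output of a modified run. The entries of $Y$ from earlier levels determine which records remain. For the same history, the remaining records not owned by $v$ are identical in the two runs.

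So, for $|T|=j$, the two means of $Y_{\ell,T}$ differ by $c(T\cup\{v\})/t_{\ell,j}$, where $c$ refers to the run on $G$. This difference is zero if $j=r$. Each record owned by $v$ is counted for at most $\binom{r-1}{j}$ sets $T$ of size $j$. By (6) and (5), the squared distance between the mean vectors at level $\ell$ is
$$\sum_{j=1}^{r-1}\;\sum_{T\in\mathcal T,\,|T|=j}\frac{c(T\cup\{v\})^2}{t_{\ell,j}^2}\le\sum_{j=1}^{r-1}\frac{4t_{\ell,j+1}\cdot\binom{r-1}{j}\cdot4t_{\ell,1}}{t_{\ell,j}^2}\le\frac{2^{r+3}}{L}.$$

Lemma 3.2 therefore applies with
$$\mu^2=\frac{(H+1)2^{r+3}}{L\sigma^2}=\frac{\varepsilon^2}{8\ln(2/\delta)}.$$
It shows that the two distributions of $Y$ are related by $\approx_{\varepsilon,\delta/2}$. This remains true after averaging over the fixed noise.

The surviving records not owned by $v$ are the same function of $Y$ in both modified runs. Undoing the modification adds at most $(1+e^\varepsilon)\delta/8\le\delta/2$ to the additive term. This proves (7).

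Finally, $\Pi(G)$ is always $D'$-bounded. So the privacy of $A$ and (7) give
$$A(\Pi(G))\approx_{\varepsilon,\delta}A(\Pi(G)-v)\approx_{\varepsilon,\delta}A(\Pi(G-v)).$$
The two ends are related with parameters $2\varepsilon$ and $(1+e^\varepsilon)\delta\le4\delta$.

**Running time:** Each of the $H+1$ levels hashes at most $2^rm$ sets, each of size at most $r$. ∎
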